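\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}

\begin{document}
\title[Sandpile groups of directed bipartite graphs]{The full sandpile group of a random directed bipartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

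\begin{abstract}
Let $0<\alpha\le1$, and let $S$ be the sandpile group of a random directed bipartite graph with parts of sizes $n$ and $\lceil\alpha n\rceil$ and edge probability $v$. For constant $v$, Singhal found the limiting law of the Sylow $p$-subgroup of $S$ at a prime $p>1/\alpha$. We determine the asymptotic law of the whole group, for every $\alpha$, whenever $\min(v,1-v)\,n/\log n\to\infty$. The in-degrees define an explicit group $K$, of exponent $\kappa$. We prove that $S/\kappa S\cong K$ with high probability, and that $\kappa S$ is asymptotically Cohen--Lenstra distributed and independent of $K$. For $\alpha>\frac12$ this says that $S$ itself has a Cohen--Lenstra limit.

Small primes are handled by conditional moments, normalized by those of $K$. Large primes are handled by a union bound that treats all of them at once. The same argument extends the theorem of Nguyen and Wood on Erd\H{o}s--R\'enyi digraphs from density $n^{-1+c}$ to density $\omega(\log n/n)$.
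\end{abstract}

\maketitle

\section{Introduction}

Consider a directed graph with vertex set $V$ and $a_{yx}$ edges from $y$ to $x$. Let $d_x=\sum_ya_{yx}$ be the in-degree of $x$, and let $(u_x)_{x\in V}$ be the standard basis of $\Z^V$. The columns of the Laplacian are
\[
X_x=\sum_y a_{yx}(u_y-u_x),\qquad x\in V.
\]
They lie in the group $\Z_0^V$ of vectors with coordinate sum zero, and the \emph{sandpile group} is $S=\Z_0^V/\langle X_x:x\in V\rangle$. The relevant Cohen--Lenstra probability measures are
\[
\mu(G)=\frac{1}{|G||\Aut(G)|}\prod_{k\ge2}\zeta(k)^{-1},
\qquad
\mu_p(G)=\frac{1}{|G||\Aut(G)|}\prod_{k\ge2}(1-p^{-k}),
\]
on finite abelian groups and finite abelian $p$-groups respectively. Under $\mu$, the Sylow subgroups are independent with laws $\mu_p$.

Let $\vec G_\alpha(n,v)$ be the random directed graph with parts $V_1,V_2$ of sizes $n$ and $m=\lceil\alpha n\rceil$, in which each directed edge between the parts appears independently with probability $v$. Singhal proved the following conjecture of Bhargava, DePascale and Koenig \cite{BDK}.

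\begin{theorem}[{\cite[Theorem 1.4]{Singhal}}]\label{Thm: Singhal}
Fix a prime $p$, $\frac1p<\alpha\le1$ and $0<v<1$. The sandpile group of $\vec G_\alpha(n,v)$ satisfies $\PP[S_p\cong G]\to\mu_p(G)$ for every finite abelian $p$-group $G$.
\end{theorem}

We remove the restriction on $\alpha$, replace $S_p$ by $S$, and allow the graph to be sparse. Let $\sigma_1\mid\sigma_2\mid\dots\mid\sigma_n$ be the diagonal entries of the Smith normal form of $\operatorname{diag}(d_x:x\in V_1)$, put $\sigma_0=1$, and define
\[
K=\bigoplus_{i=1}^{n-m}\Z/\sigma_i\Z,\qquad \kappa=\sigma_{n-m},\qquad \gamma_q=|\{x\in V_1:q\mid d_x\}|.
\]
A prime power $q$ divides $\kappa$ exactly when $\gamma_q>m$. (Prime powers are always greater than $1$.)

\begin{theorem}\label{Thm: graph}
Fix $0<\alpha\le1$, and let $v=v(n)$ satisfy $\min(v,1-v)\,n/\log n\to\infty$. For every finite abelian group $G$, the sandpile group of $\vec G_\alpha(n,v)$ satisfies
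\[
\lim_{n\to\infty}\PP[S/\kappa S\cong K\text{ and }\kappa S\cong G]=\mu(G).
\]
\end{theorem}

The two isomorphisms determine $S$. If $G=\bigoplus_{i=1}^r\Z/g_i\Z$, then on this event, up to probability $o(1)$, the group $S$ is obtained from $K$ by replacing $r$ summands $\Z/\kappa\Z$ by the groups $\Z/\kappa g_i\Z$. Let $\kappa_\alpha=\operatorname{lcm}(1,\dots,\lfloor1/\alpha\rfloor)$.

\begin{corollary}\label{Cor: cases}
Let $\alpha$ and $v$ be as in Theorem~\ref{Thm: graph}, and let $p$ be a prime.
\begin{enumerate}
\item If $1/\alpha$ is not a prime power, the law of $\kappa_\alpha S$ converges to $\mu$. In particular, if $\alpha>\frac12$, the law of $S$ converges to $\mu$.
\item If $p^{-k-1}<\alpha<p^{-k}$ with $k\ge0$, the law of $p^kS_p$ converges to $\mu_p$.
\item If $\alpha=\frac1p$, then $\PP[S_p\cong G]\to\frac12\mu_p(G)$ for every finite abelian $p$-group $G$.
\end{enumerate}
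\end{corollary}

For example, $\prod_{k\ge2}\zeta(k)^{-1}\approx0.4358$ is the limiting probability that $S$ is trivial when $\alpha>\frac12$. It is also the limiting probability that $S$ is an elementary abelian $2$-group when $\frac13<\alpha<\frac12$.

For $v\le\frac12$, the hypothesis on $v$ is necessary if the conclusion is to hold for all $\alpha$ (Proposition~\ref{Prop: sharp}). We do not locate the exact density threshold for an individual $\alpha$, and we do not treat $m=o(n)$.

\subsection{Random matrix model}

We work with a weighted model. Let $V=V_1\sqcup V_2$ with $|V_1|=n$ and $|V_2|=m$, where now $m=m(n)$ is any integer with $\alpha n\le m\le n$. Put $N=n+m$, and let $V^x$ be the part not containing $x$. A random integer is \emph{$\epsilon$-balanced} if each residue class modulo each prime has probability at most $1-\epsilon$. We take independent $\epsilon$-balanced integers $a_{yx}$, for $x\in V$ and $y\in V^x$, not necessarily identically distributed. We assume that $\epsilon=\epsilon(n)$ and a fixed integer $\tau\ge1$ satisfy
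\begin{equation}\label{Eqn: hyp}
\frac{\epsilon n}{\log n}\to\infty,\qquad |a_{yx}|\le\exp(n^\tau).
\end{equation}
The objects $d_x,X_x,S,K,\kappa,\gamma_q$ are defined as before. Note that the columns $X_x$ are independent.

\begin{theorem}\label{Thm: main}
In this model, for every finite abelian group $G$ and all sets $\cK_n$ of isomorphism classes of groups,
\[
\PP[K\in\cK_n,\ S/\kappa S\cong K,\ \kappa S\cong G]=\mu(G)\,\PP[K\in\cK_n]+o(1).
\]
\end{theorem}

Theorem~\ref{Thm: graph} is the case of Bernoulli weights with no condition on $K$. The method also applies without a bipartition.

\begin{theorem}\label{Thm: complete}
Let $|V|=n$, and let $a_{yx}$, for all distinct $x,y\in V$, be independent $\epsilon$-balanced integers satisfying \eqref{Eqn: hyp}. Then $\PP[S\cong G]\to\mu(G)$ for every finite abelian group $G$.
\end{theorem}

\subsection{Previous results}

For dense digraphs without a bipartition, Koplewitz \cite{Kop17} found the law of $S$ at finitely many primes. Nguyen and Wood then treated the whole group.

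\begin{theorem}[{\cite[Theorem 1.6]{NW}}]
The conclusion of Theorem~\ref{Thm: complete} holds when the weights are identically distributed, bounded by a fixed power of $n$, and $n^{-1+c}$-balanced for a fixed $c>0$.
\end{theorem}

At one fixed prime, sparser models are understood. Jung, Lee and Yu \cite{JLY} reach $\epsilon=c\log n/n$ for every $c>1$, for non-symmetric, symmetric and alternating matrices. Rajagopal \cite{Raj}, also at one prime, allows many entries that are not balanced.

For bipartite graphs, Koplewitz \cite{KopBip} discovered the threshold $\alpha=\frac1p$ by estimating the expected $p$-rank in the undirected case. Above the threshold, the law of the $p$-rank in the directed case was found in \cite{BDK}. The undirected analogue of Theorem~\ref{Thm: Singhal} is studied in \cite{FKSW} and proved for odd $p$ in \cite{Singhal2}. We know of no earlier determination of $S_p$ for $\alpha\le\frac1p$, or of the whole group for any $\alpha$.

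Our treatment of small primes rests on Wood's moment method and her notions of code and depth \cite{Wood17,Wood19}, and on Singhal's idea of discarding atypical values of $\gamma_p$ before taking moments. For large primes we compare the columns with sparser random vectors. This device is due to Kahn, Koml\'os and Szemer\'edi \cite{KKS} and Tao and Vu \cite{TV}. It relies on a method of Hal\'asz \cite{Halasz}, and was used over finite fields by Maples \cite{Maples} and Nguyen and Paquette \cite{NP}. From \cite{NW} we take the ideas of tracking the prime divisors of a minor and of passing to characteristic zero. The main additions here are the normalization by $K$, and Lemma~\ref{Lem: all primes}, which lets us avoid the inverse Littlewood--Offord theory of \cite{NW}.

Section~\ref{Sec: strategy} reduces Theorem~\ref{Thm: main} to two propositions. The first is proved in Sections~\ref{Sec: setup small} and~\ref{Sec: small}, and the second in Sections~\ref{Sec: setup large} and~\ref{Sec: large}. Section~\ref{Sec: complete} proves Theorem~\ref{Thm: complete} and shows the need for the density hypothesis. Section~\ref{Sec: tech} contains two elementary estimates.

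\section{Strategy}\label{Sec: strategy}

Throughout, $n$ is large, and \emph{with high probability} means with probability $1-o(1)$.

\subsection{Small primes}

For a finitely generated abelian group $A$ and a prime power $q=p^k$, let $r_q(A)=\dim_{\F_p}p^{k-1}A/p^kA$. This number does not increase on passing to a quotient, or to a subgroup of a finite group. For finite $G$, decomposing into cyclic groups gives
\begin{equation}\label{Eqn: hom}
|\Hom(A,G)|=\prod_{q=p^k}p^{r_q(A)r_q(G)}.
\end{equation}
Since $q\mid\sigma_i$ exactly when $i>n-\gamma_q$, we have $r_q(K)=\max(\gamma_q-m,0)$.

\begin{lemma}\label{Lem: lower}
For every prime power $q$, we have $r_q(S)\ge r_q(K)$.
\end{lemma}
\begin{proof}
Reduce modulo $q$ and keep only the coordinates $x\in V_1$ with $q\mid d_x$. This maps $\Z_0^V$ onto $(\Z/q\Z)^{\gamma_q}$ and kills $X_x$ for every $x\in V_1$. So $S$ surjects onto the quotient of $(\Z/q\Z)^{\gamma_q}$ by $m$ elements. By the Smith normal form, that quotient has $r_q\ge\gamma_q-m$.
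\end{proof}

Thus the moments of $S$ can be exponentially large even on typical graphs. We study instead the positive integer
\[
\Theta(G)=\frac{|\Hom(S,G)|}{|\Hom(K,G)|}.
\]
For $b\ge2$, let $\bd_b=(d_x\bmod b)_{x\in V_1}$. Let $\cT_b$ be the event that $\gamma_b\ge n/(2b)$ and that $|\gamma_q-m|\ge\log n$ for every prime power $q\mid b$. It holds with high probability by Lemma~\ref{Lem: degrees}. The vector $\bd_b$ determines whether $\cT_b$ holds. It also determines $K/bK$ and $\gcd(\kappa,b)$.

\begin{proposition}\label{Prop: moments}
Fix $b\ge2$ and a finite abelian group $G$ with $bG=0$. Uniformly over the values of $\bd_b$ for which $\cT_b$ holds,
\[
\E[\Theta(G)\mid\bd_b]=\sum_{H\subseteq\kappa G}\frac1{|H|}+o(1),
\]
where $H$ runs over subgroups.
\end{proposition}

We recover distributions from moments by a result of Wood.

\begin{theorem}[{\cite[Theorem 3.1 and Lemma 3.2]{Wood19}}]\label{Thm: Wood}
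Let $A_n$ be random finitely generated abelian groups with $\E|\Sur(A_n,G)|\to1/|G|$ for every finite abelian group $G$. Let $Y$ have law $\mu$. Then $\PP[A_n/bA_n\cong G]\to\PP[Y/bY\cong G]$ for every $b\ge1$ and every $G$.
\end{theorem}

\subsection{Large primes}

\begin{proposition}\label{Prop: large}
There is a constant $P_0$ such that, for every integer $P\ge P_0$,
\[
\limsup_{n\to\infty}\PP[S/pS\ne0\text{ for some prime }p>P]\le\frac{256}{P}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm: main} assuming Propositions~\ref{Prop: moments} and~\ref{Prop: large}]
\emph{Step 1: with high probability $\kappa\mid\kappa_\alpha$.} Fix $P\ge P_0$. For $p\le P$, let $q$ be the least power of $p$ exceeding $1/\alpha$. By Lemma~\ref{Lem: degrees}, with high probability $\gamma_q<m$, so $q\nmid\kappa$. If a prime $p>P$ divides $\kappa$, then $S/pS\ne0$ by Lemma~\ref{Lem: lower}. Hence $\limsup\PP[\kappa\nmid\kappa_\alpha]\le256/P$, and $P$ is arbitrary.

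\emph{Step 2: with high probability $S/\kappa S\cong K$.} For $j\mid\kappa_\alpha$, apply Proposition~\ref{Prop: moments} with $G=\Z/j\Z$ and $b=2\kappa_\alpha$. On $\cT_b\cap\{j\mid\kappa\}$, the positive integer $\Theta(G)$ has conditional mean $1+o(1)$. Hence $\PP[\kappa=j,\ \Theta(G)\ne1]\to0$. If $\kappa=j$ and $\Theta(G)=1$, then \eqref{Eqn: hom} and Lemma~\ref{Lem: lower} give $r_q(S)=r_q(K)$ for all $q\mid\kappa$, which is the claim.

\emph{Step 3: the moments of $\kappa S$.} Let $\cG$ be the event that $\kappa\mid\kappa_\alpha$, that $S/\kappa S\cong K$, and that $\cT_b$ holds for all $2\le b\le b_n$. Here $b_n\to\infty$ slowly enough that $\PP[\cG]\to1$. On $\cG$, formula \eqref{Eqn: hom} gives
\[
\Theta(G)=\prod_{q=p^k,\ q\nmid\kappa}p^{r_q(S)r_q(G)}=|\Hom(\kappa S,\kappa G)|.
\]
By splitting $\cK_n$ and passing to subsequences, we may assume that all its members have the same exponent $j\mid\kappa_\alpha$, and that $\PP[K\in\cK_n]$ is bounded away from $0$. Let $\cB=\{K/\kappa_\alpha K\in\cK_n\}$. On $\cG$ this event agrees with $\{K\in\cK_n\}$ and forces $\kappa=j$.

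Given $G$, take $b=2\kappa_\alpha|G|$. Then $\bd_b$ determines $\cB$, so Proposition~\ref{Prop: moments} yields
\[
\E[\Theta(G)1_{\cB\cap\cT_b}]=\PP[\cB]\sum_{H\subseteq jG}\frac1{|H|}+o(1).
\]
Since $\Theta(G)^2=\Theta(G\oplus G)$, it also yields $\E[\Theta(G)^21_{\cT_b}]=O(1)$. By the Cauchy--Schwarz inequality, we may therefore replace $\cT_b$ in the display by the smaller event $\cG$. Every finite abelian group $G'$ has the form $jG$, so
\[
\E\big[|\Hom(\kappa S,G')|\ \big|\ \cB\cap\cG\big]\to\sum_{H\subseteq G'}\frac1{|H|}.
\]
By induction on $|G'|$, the conditional mean of $|\Sur(\kappa S,G')|$ tends to $1/|G'|$.

\emph{Step 4: all primes.} Fix $G$ and $P\ge\max(P_0,|G|)$, and put $b=|G|\prod_{p\le P}p$. A finitely generated abelian group $A$ is isomorphic to $G$ if and only if $A/bA\cong G$ and $A/pA=0$ for all $p>P$. Since $\kappa S$ is a quotient of $S$, Theorem~\ref{Thm: Wood} and Proposition~\ref{Prop: large} give
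\[
\limsup_{n\to\infty}\big|\PP[\cB\cap\cG,\ \kappa S\cong G]-\PP[\cB]\,\PP[Y/bY\cong G]\big|\le\frac{256}P.
\]
Finally, $\PP[Y/bY\cong G]\to\mu(G)$ as $P\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: cases}]
As $\mu$ has total mass $1$, Theorem~\ref{Thm: main} may be summed over any set of groups $G$. By Step 1 and Lemma~\ref{Lem: degrees}, with high probability $\kappa=\kappa_\alpha$ in case (1), and $p^k$ exactly divides $\kappa$ in case (2). This proves both statements.

In case (3), Lemma~\ref{Lem: degrees} shows that $\PP[p\nmid\kappa]\to\frac12$. This event is determined by $K$, and on it $S_p=(\kappa S)_p$. If $p\mid\kappa$ and $\cT_p$ holds, then $r_p(S)\ge\log n$ by Lemma~\ref{Lem: lower}. Since $S$ is finite with high probability, this case contributes $o(1)$.
\end{proof}

\section{Setup for small primes}\label{Sec: setup small}

We extend a function $f:V\to G$ linearly to $\Z^V$. It is \emph{harmonic at $x$} if $f(X_x)=0$, and \emph{harmonic} if this holds at every vertex. Every homomorphism $\Z_0^V\to G$ has $|G|$ extensions to $\Z^V$. Hence the number of harmonic functions is $|G||\Hom(S,G)|$.

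\subsection{Sums of balanced variables}

Let $(w_y)$ be a finite family in a finite abelian group $A$, and let $\xi_y$ be independent $\epsilon$-balanced integers. Let $\tilde\xi_y$ be the difference of two independent copies of $\xi_y$. For a character $\chi$ of $A$, put
\[
F(\chi)=\sum_y\big(1-|\E\chi(\xi_yw_y)|^2\big)=\frac12\sum_y\E|1-\chi(\tilde\xi_yw_y)|^2.
\]
From $t\le\exp(-(1-t^2)/2)$ we get
\begin{equation}\label{Eqn: Fourier}
\Big|\E\chi\Big(\sum_y\xi_yw_y\Big)\Big|\le\exp(-F(\chi)/2).
\end{equation}
Each prime divides $\tilde\xi_y$ with probability at most $1-\epsilon$. So $\PP[\tilde\xi_yw\ne0]\ge\epsilon$ for every nonzero element $w$ of a finite abelian group. Define
\[
\beta(s)=\tfrac12\big(1+\exp(-\epsilon s)\big).
\]

\begin{lemma}\label{Lem: beta}
If $s$ of the $w_y$ are nonzero, then $\PP[\sum_y\xi_yw_y=z]\le\beta(s)$ for all $z\in A$.
\end{lemma}
\begin{proof}
The mean of $F$ over all characters is $\bar F=\sum_y\PP[\tilde\xi_yw_y\ne0]\ge\epsilon s$, and $0\le F\le2\bar F$. By convexity, the mean of $\exp(-F/2)$ is at most $\frac12(1+\exp(-\bar F))$. Now use \eqref{Eqn: Fourier} and Fourier inversion.
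\end{proof}

\subsection{Cores}

Until the end of Section~\ref{Sec: small}, fix $b\ge2$ and $G\ne0$ with $bG=0$. (Proposition~\ref{Prop: moments} is trivial for $G=0$.) Let $\delta>0$ be small in terms of $\alpha,b,G$, and put $\delta'=\delta\log_2|G|\ge\delta$. In particular we require $\delta'<\alpha/(4b|G|)$. The following is a version of Wood's depth for cosets.

\begin{definition}
A coset $C$ of a subgroup of $G$ is a \emph{core} of $g:V_i\to G$ if
\begin{enumerate}
\item[(a)] at most $\delta'n$ vertices are mapped outside $C$, and
\item[(b)] for every coset $C'\subsetneq C$, at least $\delta n$ vertices are mapped into $C\setminus C'$.
\end{enumerate}
The vertices mapped outside $C$ are the \emph{exceptions}.
\end{definition}

To find a core, start from $C=G$, and replace $C$ by $C'$ whenever $C'$ violates (b). There are at most $\log_2|G|$ steps, and each creates fewer than $\delta n$ exceptions. We fix one core for each $g$ and call it \emph{the} core. By (a), the conclusion of (b) also holds for $C'=\emptyset$.

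\begin{lemma}\label{Lem: column}
Suppose $g:V^x\to G$ has core $c+T$ and $s$ exceptions. Let $\Xi=\sum_ya_{yx}(g(y)-c)$, and let $\Xi'$ be the part of this sum coming from the exceptions. Uniformly in $x$, $g$, $z\in G$ and $r\in\Z/b\Z$,
\[
\PP[\Xi=z,\ d_x\equiv r]=\frac{\PP[\Xi'\in z+T]}{b|T|}+O(n^{-2}),
\qquad
\PP[\Xi'\in z+T]\le\beta(s).
\]
\end{lemma}
\begin{proof}
For $y$ not an exception, let $w_y=(g(y)-c,1)\in T\oplus\Z/b\Z$. Let $\chi$ be a nontrivial character of this group. The set $\{t\in T:\chi(t,1)=1\}$ is empty or a coset of a proper subgroup. By (b), $\chi(w_y)\ne1$ for at least $\delta n$ indices, so $F(\chi)\ge\epsilon\delta n(1-\cos(2\pi/b))$. By \eqref{Eqn: hyp} and \eqref{Eqn: Fourier}, the law of $\sum a_{yx}w_y$ is within $O(n^{-2})$ of uniform. Conditioning on the weights at the exceptions gives the first claim. The second is Lemma~\ref{Lem: beta} in $G/T$.
\end{proof}

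Summing over $z$ gives $\PP[d_x\equiv r]=1/b+O(n^{-2})$. If $g=f|_{V^x}$, then
\begin{equation}\label{Eqn: harmonic}
f\text{ is harmonic at }x\iff\Xi=d_x(f(x)-c).
\end{equation}

\section{Small primes}\label{Sec: small}

In this section we condition on a value of $\bd_b$ for which $\cT_b$ holds. The columns remain independent, and all estimates are uniform in this value.

For cosets $C_i=c_i+T_i$, let $E(C_1,C_2,s_1,s_2)$ be the expected number of harmonic $f$ such that $f|_{V_i}$ has core $C_i$ and $s_i$ exceptions, for $i=1,2$. We compare it with
\[
W(T_1,T_2)=|T_1|^{-m}|T_2|^{m-n}\prod_{x\in V_1}\omega_x,
\qquad\text{where }\omega_x=|\{t\in T_1:d_xt\in T_2\}|.
\]
We write $A[d]$ for the kernel of multiplication by $d$ on $A$.

\begin{lemma}\label{Lem: weight}
We always have $W(T_1,T_2)\le|\Hom(K,G)|$. Equality holds if $T_1\supseteq G[\kappa]$ and $T_2=\kappa T_1$. For every other pair with $T_2\subseteq T_1$, we have $W(T_1,T_2)\le2^{-\log n}|\Hom(K,G)|$.
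\end{lemma}
\begin{proof}
Let $Q=T_1/(T_1\cap T_2)$. Then $\omega_x=|T_1\cap T_2||Q[d_x]|$, and $|Q[d]|$ is the product of $p^{r_q(Q)}$ over the prime powers $q=p^k$ dividing $d$. Hence
\[
W(T_1,T_2)=[T_2:T_1\cap T_2]^{m-n}\prod_{q=p^k,\ q\mid b}p^{r_q(Q)(\gamma_q-m)}.
\]
The first factor is at most $1$. Since $0\le r_q(Q)\le r_q(G)$, the product is at most $|\Hom(K,G)|$ by \eqref{Eqn: hom}. It attains this value when $r_q(Q)=r_q(G)$ for $q\mid\kappa$ and $r_q(Q)=0$ for $q\nmid\kappa$, that is, when $Q\cong G/\kappa G$. Otherwise it is smaller by a factor of at least $2^{\log n}$, because $\cT_b$ holds.

Suppose $T_2\subseteq T_1$ and $T_1/T_2\cong G/\kappa G$. Then $\kappa T_1\subseteq T_2$, and
\[
|G[\kappa]|=|T_1/T_2|\le|T_1/\kappa T_1|=|T_1[\kappa]|\le|G[\kappa]|.
\]
So $T_2=\kappa T_1$ and $T_1\supseteq G[\kappa]$. Conversely, these conditions give $T_1/T_2\cong T_1[\kappa]=G[\kappa]\cong G/\kappa G$.
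\end{proof}

\subsection{Main term}

\begin{proposition}\label{Prop: main term}
If $C_2\subseteq C_1$, then $E(C_1,C_2,0,0)=(1+o(1))W(T_1,T_2)$.
\end{proposition}
\begin{proof}
Here $T_2\subseteq T_1$, and we may take $c_1=c_2=c$. Let $f$ have these cores and no exceptions. By \eqref{Eqn: harmonic}, it can be harmonic only if
\begin{equation}\label{Eqn: constraint}
d_x(f(x)-c)\in T_2\quad\text{for all }x\in V_1.
\end{equation}
In that case Lemma~\ref{Lem: column} shows that it is harmonic with probability
\[
\big(|T_1|^{-1}+O(n^{-2})\big)^m\big(|T_2|^{-1}+O(n^{-2})\big)^n=(1+o(1))|T_1|^{-m}|T_2|^{-n}.
\]

Exactly $|T_2|^m\prod_x\omega_x$ functions satisfy \eqref{Eqn: constraint} and $f(V_i)\subseteq C_i$ for $i=1,2$. Choose one uniformly. Its values are independent. They are uniform on $C_2$ throughout $V_2$, and uniform on $C_1$ at the $\gamma_b\ge n/(2b)$ vertices of $V_1$ with $b\mid d_x$. So with high probability each element of $C_i$ is taken more than $\delta'n$ times on $V_i$. The core of $f|_{V_i}$ then contains $C_i$ by (a), and equals $C_i$ by (b).
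\end{proof}

\subsection{Error term}

\begin{proposition}\label{Prop: error term}
For all $C_1,C_2,s_1,s_2$,
\[
E(C_1,C_2,s_1,s_2)\le2W(T_1,T_2)\prod_{i=1}^2\binom n{s_i}(2|G|^2)^{s_i}\beta(s_i)^{\alpha n/(2b)}.
\]
If $C_2\not\subseteq C_1$, then $E(C_1,C_2,0,0)\le2(1-1/b)^{\delta n}W(T_1,T_2)$.
\end{proposition}
\begin{proof}
Since $\beta\ge\frac12$, the errors in Lemma~\ref{Lem: column} change the bound for each column below by a factor $1+O(n^{-2})$. We omit these factors, whose product is at most $2$.

Fix $f|_{V_2}$, in at most $\binom n{s_2}|G|^{s_2}|T_2|^m$ ways. Fix the set of exceptions in $V_1$, in $\binom n{s_1}$ ways. Whatever $f|_{V_1}$ is, provided that it has core $C_1$ and $s_1$ exceptions, $f$ is harmonic on $V_2$ with probability at most $(\beta(s_1)/|T_1|)^m$.

It remains to sum, over $f|_{V_1}$, the probability that $f$ is harmonic on $V_1$. We sum over each value $f(x)$ separately. If $x$ is not an exception, Lemma~\ref{Lem: column} gives the factor
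\[
\frac1{|T_2|}\sum_{z\in C_1}\PP[\Xi'\in d_x(z-c_2)+T_2].
\]
Every coset of $T_2$ occurs in this sum either $0$ or $\omega_x$ times, so the factor is at most $\omega_x/|T_2|$. If $b\mid d_x$, only one coset occurs, and the factor is at most $\beta(s_2)\omega_x/|T_2|$. If $x$ is an exception, the factor is at most $|G|\le2|G|^2\beta(s_2)\omega_x/|T_2|$. The product over $V_1$ is therefore at most
\[
(2|G|^2)^{s_1}\beta(s_2)^{\gamma_b}|T_2|^{-n}\prod_x\omega_x.
\]
Both $m$ and $\gamma_b$ are at least $\alpha n/(2b)$, so the first bound follows.

Now let $s_1=s_2=0$ and $C_2\not\subseteq C_1$. By (b) applied to $C_1\cap C_2$, at least $\delta n$ vertices $y\in V_2$ have $f(y)\notin C_1$. At such a vertex $\Xi\in T_1$, so \eqref{Eqn: harmonic} fails whenever $d_y\equiv1\pmod b$. This improves the bound for the column of $y$ from $1/|T_1|$ to $(1-1/b)/|T_1|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop: moments}]
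Take $\delta$ small enough for Lemma~\ref{Lem: sum} to apply to the sums over $1\le s_i\le\delta'n$. By Proposition~\ref{Prop: error term} and Lemma~\ref{Lem: weight}, the terms with $s_1+s_2>0$ or $C_2\not\subseteq C_1$ then total $o(|\Hom(K,G)|)$. Each pair $T_2\subseteq T_1$ gives $[G:T_2]$ pairs $C_2\subseteq C_1$. By Proposition~\ref{Prop: main term} and Lemma~\ref{Lem: weight},
\[
\E[\Theta(G)\mid\bd_b]=\sum_{T_2\subseteq T_1\subseteq G}\frac{W(T_1,T_2)}{|T_2||\Hom(K,G)|}+o(1)=\sum_{T_1\supseteq G[\kappa]}\frac1{|\kappa T_1|}+o(1).
\]
The map $T_1\mapsto\kappa T_1$ is a bijection from the subgroups containing $G[\kappa]$ to the subgroups of $\kappa G$.
\end{proof}

\section{Setup for large primes}\label{Sec: setup large}

\subsection{A union bound over all primes}

Call an integer vector \emph{bounded} if its entries have absolute value at most $2n\exp(n^\tau)$, and put $M=n^{\tau+2}$. A nonzero minor of size at most $N$ formed from bounded vectors has absolute value at most $(4n^2\exp(n^\tau))^{2n}<2^M$. So it has fewer than $M$ prime divisors. We say that an integer vector lies in a subspace over $\F_p$ if its reduction does, and we write $\binom r{\le k}=\sum_{j\le k}\binom rj$.

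\begin{lemma}\label{Lem: all primes}
Let $D\le N$, $1\le k\le r$ and $0<\theta\le1$. Let $\Lambda\subset\Z^D$ be a fixed set of bounded vectors, and let $Z_1,\dots,Z_r\in\Z^D$ be independent bounded random vectors. For a prime $p$, call a proper subspace $U\subset\F_p^D$ \emph{admissible} if
\begin{itemize}
\item $\Lambda$ lies in $U$ and has rank at least $D-k$ modulo $p$, and
\item $\PP[Z_i\in U]\le\theta$ for every $i$.
\end{itemize}
The probability that, for some prime $p$, some admissible subspace contains all the $Z_i$ is at most $M\binom r{\le k}\theta^{r-k}$.
\end{lemma}
\begin{proof}
For $I\subseteq\{1,\dots,r\}$, let $\cL_I$ be the group generated by $\Lambda$ and $(Z_i)_{i\in I}$. The \emph{list} of $I$ consists of $\Q\cL_I\cap\Z^D$, together with $\cL_I+p\Z^D$ for each prime $p$ modulo which the rank of $\cL_I$ drops. These primes all divide one nonzero minor, so the list has at most $M$ members. It depends only on $(Z_i)_{i\in I}$.

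Suppose that an admissible $U\subset\F_p^D$ contains all the $Z_i$. Shrinking $U$, we may assume that it is spanned by $\Lambda$ and the $Z_i$. Since $\dim U\le D-1$, there is a set $I_0$ with $|I_0|\le k-1$ such that $\cL_{I_0}$ reduces onto $U$. There are two cases.
\begin{enumerate}
\item For some $i$, the set $I=I_0\cup\{i\}$ satisfies $\operatorname{rank}\cL_I>\dim U$. Then $\cL_I+p\Z^D$, which is the preimage of $U$, is in the list of $I$.
\item There is no such $i$. Then $\cL_{I_0}$ has rank $\dim U$, and $\Q\cL_{I_0}\cap\Z^D$ contains every $Z_i$. The reduction of this group contains $U$ and has dimension at most $\dim U$, so it equals $U$.
\end{enumerate}
In both cases, for some $I$ with $|I|\le k$, a member of the list of $I$ contains all the $Z_i$ and has mass at most $\theta$ under the law of each $Z_i$. For a fixed $I$, conditioning on $(Z_i)_{i\in I}$ shows that this has probability at most $M\theta^{r-k}$. Sum over $I$.
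\end{proof}

\subsection{Lazy sums}

For an integer $\lambda\ge1$, the \emph{$\lambda$-lazy version} $\eta$ of a random integer $\xi$ is a copy of $\tilde\xi$ with probability $1/(4\lambda^2)$, and is $0$ otherwise. If $\xi$ is $\epsilon$-balanced, then $\eta$ is $\epsilon/(4\lambda^2)$-balanced. The next inequality is of a standard type \cite{Halasz,KKS,Maples}. We prove the form that we need.

\begin{lemma}\label{Lem: lazy}
Let $A$ be a finite $\F_p$-vector space, and let $(w_y)$ be a family in $A$ such that every nonzero linear form is nonzero on at least $s$ of the $w_y$. Let $\xi_y$ be independent $\epsilon$-balanced integers, with independent $\lambda$-lazy versions $\eta_y$. Then
\[
\PP\Big[\sum_y\xi_yw_y=0\Big]\le\frac1{|A|}+\frac1\lambda\PP\Big[\sum_y\eta_yw_y=0\Big]+\exp\Big(-\frac{\epsilon s}{2\lambda^2}\Big).
\]
\end{lemma}
\begin{proof}
Write the character group additively, and let $B_t=\{\chi:F(\chi)\le t\}$ for $t\ge0$. By Minkowski's inequality $\sqrt F$ is subadditive, so the $j$-fold sumset $jB_t$ lies in $B_{j^2t}$. The mean of $F$ over a nontrivial cyclic subgroup is at least $\epsilon s$.

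Suppose $\lambda^2t<\epsilon s$ and $j\le\lambda$. Then $jB_t$ contains no nontrivial subgroup. It contains $0$, and hence its own stabilizer, so this stabilizer is trivial. Kneser's theorem \cite[Theorem 5.5]{TVbook} says that $|B+B'|\ge|B|+|B'|-1$ when $B+B'$ has trivial stabilizer. Applying it repeatedly, we get
\[
|B_t|\le1+|B_{\lambda^2t}|/\lambda.
\]
For larger $t$ we use $|B_t|\le|A|$. Integration against $\frac12\exp(-t/2)\,dt$ gives
\[
\sum_\chi\exp\Big(-\frac{F(\chi)}2\Big)\le1+\frac1\lambda\sum_\chi\exp\Big(-\frac{F(\chi)}{2\lambda^2}\Big)+|A|\exp\Big(-\frac{\epsilon s}{2\lambda^2}\Big).
\]
Since $1-t\ge\exp(-2t)$ on $[0,\frac12]$, we also have
\[
\E\chi\Big(\sum_y\eta_yw_y\Big)=\prod_y\Big(1-\frac{1-|\E\chi(\xi_yw_y)|^2}{4\lambda^2}\Big)\ge\exp\Big(-\frac{F(\chi)}{2\lambda^2}\Big).
\]
Fourier inversion and \eqref{Eqn: Fourier} finish the proof.
\end{proof}

\section{Large primes}\label{Sec: large}

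Put $R=\tau+4$ and $\ell=\lceil R\log_2n\rceil+3$, and fix a set $J$ of $\ell$ vertices. In this section $\delta\le\alpha/10$ is a new positive constant, small in terms of $\alpha$ alone.

\subsection{Functions of small support}

\begin{lemma}\label{Lem: few degrees}
There is a constant $P_0$ such that, with high probability, every prime $p>P_0$ divides $d_x$ for at most $\delta n$ vertices $x\in V$.
\end{lemma}
\begin{proof}
Let $\theta=8^{-1/\delta}$ and $P_0=\lceil3/\theta\rceil$. Lemma~\ref{Lem: lazy}, with $A=\F_p$, $w_y=1$ and $\lambda=P_0$, gives $\PP[p\mid d_x]\le\theta$ for all $p>P_0$. For each set of $r=\lceil\delta n\rceil$ vertices, apply Lemma~\ref{Lem: all primes} to their degrees, with $D=k=1$ and $\Lambda=\emptyset$. The total failure probability is at most $4^nM(r+1)\theta^{r-1}=o(1)$.
\end{proof}

\begin{lemma}\label{Lem: support}
With high probability, the following holds for all primes $p>P_0$. Every nonzero $f:V\to\F_p$ that is harmonic outside $J$ is nonzero at more than $\delta n$ vertices of each part.
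\end{lemma}
\begin{proof}
Let $f$ be a counterexample, with support $\Sigma$. Name the parts $V',V''$ so that $|\Sigma\cap V'|\le s$, where $s=|\Sigma\cap V''|$. Then $s\ge1$ and $|\Sigma\cap V'|\le\delta n$.

We apply Lemma~\ref{Lem: all primes} to the columns $X_x$ with $x\in V'\setminus(\Sigma\cup J)$. They all lie in $U=\ker f\subset\F_p^V$. Their number $r$ satisfies $r-3\delta n\ge\alpha n/2$. For such $x$ we have $f(X_x)=\sum_{y\in V''}a_{yx}f(y)$. By Lemma~\ref{Lem: beta}, the law of $X_x$ therefore gives $U$ mass at most $\beta(s)$.

\emph{Case 1: $s\le\delta n$.} Fix $V'$ and $\Sigma$. Take $\Lambda=\{u_x:x\notin\Sigma\}$, $k=2s$ and $\theta=\beta(s)$. Then $U$ is admissible. So this case has probability at most
\[
2M\sum_{1\le s\le\delta n}\binom N{\le2s}^2\beta(s)^{\alpha n/2}.
\]
Since $\binom N{\le2s}\le(3n/s)^{2s}$, this is $o(1)$ for small $\delta$ by Lemma~\ref{Lem: sum}.

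\emph{Case 2: $s>\delta n$.} Fix $V'$ and $\Sigma\cap V'$, and condition on the columns indexed by $V''$. Take $k=\lfloor3\delta n\rfloor$, $\theta=\frac23\ge\beta(s)$ and
\[
\Lambda=\{u_x:x\in V'\setminus\Sigma\}\cup\{X_y:y\in V''\setminus J\}.
\]
This set lies in $U$. The projection of $X_y$ to the coordinates in $V''$ is $-d_yu_y$. So, on the event of Lemma~\ref{Lem: few degrees}, the rank of $\Lambda$ modulo $p$ is at least $N-2\delta n-\ell\ge N-k$, and $U$ is admissible. This case thus has probability at most
\[
o(1)+2M\binom N{\le3\delta n}^2\Big(\frac23\Big)^{\alpha n/2},
\]
which is $o(1)$ for small $\delta$.
\end{proof}

\subsection{Subspaces containing most columns}

Let $H_p\subset\F_p^V$ be the space of vectors with sum zero. For a subspace $U\subseteq H_p$, let $\nu_x(U)$ be the mass of $U$ under the law of $X_x$. Codimensions are taken in $H_p$.

\begin{proposition}\label{Prop: flat}
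With high probability, the following holds for all primes $p>P_0$. If a subspace $U\subseteq H_p$ contains $X_z$ for every $z\notin J$, then
\[
\max_{x\in V}\nu_x(U)\le4p^{-\operatorname{codim}U}+n^{-R}.
\]
\end{proposition}
\begin{proof}
Let $x\in V$ and $\theta\in\{1,\frac12,\frac14,\dots\}$. Call a subspace $U\subsetneq H_p$ \emph{bad of type $(x,\theta)$} if
\begin{enumerate}
\item[(i)] every nonzero linear form on $H_p/U$ is nonzero on at least $\delta n$ of the vectors $u_y-u_x$, $y\in V^x$;
\item[(ii)] $\nu_x(U)=\max_z\nu_z(U)\in(\theta/2,\theta]$;
\item[(iii)] $\nu_x(U)>4p^{-\operatorname{codim}U}+n^{-R}$.
\end{enumerate}
These are deterministic properties of $U$. They force $\theta>n^{-R}$, so there are $O(n\log n)$ types.

On the event of Lemma~\ref{Lem: support}, any $U$ violating the proposition is bad of some type. Indeed, choose $x$ and $\theta$ to satisfy (ii). Then (iii) holds. A form as in (i) is given by a nonzero function $f$ with $f(x)=0$ that is harmonic outside $J$, so (i) holds as well.

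Fix a type. Let $\mathcal E$ be the event that, for some prime, a bad subspace of this type contains all $X_z$ with $z\notin J$. It suffices to show that $\PP[\mathcal E]$ is exponentially small.

Fix an integer $\lambda$ with $(\lambda/4)^{\alpha/2}\ge8$, and put $h=\lceil m/2\rceil$. Independently of the graph, take independent copies $Y_1,\dots,Y_h$ of
\[
\sum_{y\in V^x}\eta_y(u_y-u_x),
\]
where the $\eta_y$ are independent $\lambda$-lazy versions of the $a_{yx}$. These vectors are bounded. Let $U$ be any bad subspace of our type. By \eqref{Eqn: hyp} we have $\exp(-\epsilon\delta n/(2\lambda^2))\le n^{-R}/4$. So Lemma~\ref{Lem: lazy} in $H_p/U$, together with (iii), gives
\[
\PP[Y_i\in U]\ge\tfrac34\lambda\nu_x(U)\ge\tfrac38\lambda\theta.
\]
Next we use Odlyzko's argument \cite{Odlyzko}. On a subspace of dimension less than $h$, at least $m/2$ of the coordinates in $V^x$ are determined by the other coordinates in $V^x$. Hence $Y_i$ lies in the span of $Y_1,\dots,Y_{i-1}$ modulo $p$ with conditional probability at most
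\[
\big(1-\epsilon/(4\lambda^2)\big)^{m/2}\le n^{-R}/8\le\lambda\theta/8.
\]
It follows that, with probability at least $(\lambda\theta/4)^h$, the $Y_i$ all lie in $U$ and are linearly independent modulo $p$.

Now consider the event that, for some $p$, a bad subspace of our type contains all $X_z$ with $z\notin J$ and all $Y_i$, and the $Y_i$ are linearly independent modulo $p$. Conditioning on the graph shows that its probability is at least $\PP[\mathcal E](\lambda\theta/4)^h$. For an upper bound, condition on the $Y_i$ instead, and apply Lemma~\ref{Lem: all primes} with $\Lambda=\{Y_1,\dots,Y_h\}$, $D=N$, $k=N-h$ and $r=N-\ell$. We obtain
\[
\PP[\mathcal E](\lambda\theta/4)^h\le M2^N\theta^{h-\ell}.
\]
Therefore $\PP[\mathcal E]\le M4^n8^{-n}n^{R\ell}=2^{-n+O(\log^2n)}$.
\end{proof}

\subsection{Exposing the columns}

\begin{proof}[Proof of Proposition~\ref{Prop: large}]
Number the vertices $1,\dots,N$, with those of $J$ last. For a prime $p>P_0$, let $U_t\subseteq H_p$ be the span of $X_1,\dots,X_t$, and put
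\[
\pi_t(p)=4p^{-\max(N-t,1)}+2n^{-R}.
\]
Call step $t$ a \emph{miss for $p$} if $X_t\in U_{t-1}$ and $\nu_t(U_{t-1})\le\pi_t(p)$. Given the earlier columns, a miss has probability at most $\pi_t(p)$.

On the event of Proposition~\ref{Prop: flat}, every step with $X_t\in U_{t-1}\ne H_p$ is a miss. For $t>N-\ell$ this holds because $\operatorname{codim}U_{t-1}\ge\max(N-t,1)$. For $t\le N-\ell$ it holds because
\[
\nu_t(U_{t-1})\le\nu_t(U_{N-\ell})\le4\cdot2^{1-\ell}+n^{-R}\le2n^{-R}.
\]
If $S/pS\ne0$, then $\dim U_N\le N-2$, so on this event there are at least two misses for $p$.

Let $P_1=n^{R-1}$. For every real $p$ with $2\le p\le P_1$,
\[
\sum_t\pi_t(p)\le\frac4p+\frac4{p-1}+4n^{1-R}\le\frac{16}p.
\]
So the probability of two misses for some prime in $(P,P_1]$ is at most $\sum_{p>P}256/p^2\le256/P$.

For $p>P_1$ we have $\pi_t(p)\le\pi_t(P_1)$. A single such prime therefore has no misses with high probability. Consequently $X_1,\dots,X_{N-1}$ are linearly independent over $\Q$ with high probability. Suppose that they are, and that some $p>P_1$ has its second miss at step $t$. Then $X_1,\dots,X_{t-1}$ are independent over $\Q$ but dependent modulo $p$. Given these columns, fewer than $M$ primes have this property. The probability of such a second miss is thus at most
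\[
M\sum_t\pi_t(P_1)\le\frac{16M}{P_1}=\frac{16}n.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{Thm: main}.

\section{Non-bipartite graphs and the density hypothesis}\label{Sec: complete}

\begin{proof}[Proof of Theorem~\ref{Thm: complete}]
Add independent $\epsilon$-balanced loop weights $a_{xx}$ satisfying \eqref{Eqn: hyp}. They do not change the columns. Put $V^x=V$, $N=m=n$ and $\alpha=1$, and define cores for functions on $V$. Lemma~\ref{Lem: column} and \eqref{Eqn: harmonic} hold with the same proofs.

A function with core $c+T$ and $s$ exceptions is therefore harmonic with probability at most $(1+o(1))\beta(s)^n|T|^{-n}$, with asymptotic equality when $s=0$. There are at most $\binom ns|G|^s|T|^n$ such functions. For $s=0$ there are $(1-o(1))|T|^n$, as in Proposition~\ref{Prop: main term}. By Lemma~\ref{Lem: sum}, the expected number of harmonic functions tends to $\sum_{T\subseteq G}[G:T]$. Hence $\E|\Hom(S,G)|\to\sum_{T\subseteq G}1/|T|$, and so $\E|\Sur(S,G)|\to1/|G|$.

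Case 1 of Lemma~\ref{Lem: support}, with $V'=V''=V$, shows that with high probability, for all $p$, every nonzero $f:V\to\F_p$ harmonic outside $J$ has support larger than $\delta n$. This is all that the proof of Proposition~\ref{Prop: flat} takes from that lemma. In Odlyzko's argument we now omit the coordinate $x$, which replaces the exponent $m/2$ by $m/2-1$ and preserves the bound. The rest of Section~\ref{Sec: large} is unchanged, so Proposition~\ref{Prop: large} holds. Step 4 of Section~\ref{Sec: strategy}, applied to $S$ without conditioning, finishes the proof.
\end{proof}

\begin{proposition}\label{Prop: sharp}
Suppose that $v\le C\log n/n$ for infinitely many $n$, and that $C\alpha<1$. Then the conclusion of Theorem~\ref{Thm: graph} fails for every $G\ne0$.
\end{proposition}
\begin{proof}
Along these $n$, the number of vertices of $V_1$ with in-degree $0$ is binomial with mean $n(1-v)^m\ge n^{1-C\alpha-o(1)}$. So with high probability two columns vanish, and $S$ is infinite. Then $\kappa S$ is infinite if $\kappa\ne0$, and trivial if $\kappa=0$.
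\end{proof}

\section{Technical lemmas}\label{Sec: tech}

\begin{lemma}\label{Lem: sum}
For all $c>0$ and $C\ge3$ there is $\delta_0=\delta_0(c,C)>0$ such that
\[
\sum_{1\le s\le\delta_0n}(Cn/s)^{Cs}\beta(s)^{cn}
\]
tends to $0$ faster than any power of $n$.
\end{lemma}
\begin{proof}
We have $\beta(s)\le\exp(-\min(\epsilon s,1)/4)$. A term with $\epsilon s\le1$ is at most $\exp\big(s(C\log(Cn)-c\epsilon n/4)\big)$, which is $n^{-\omega(1)}$ by \eqref{Eqn: hyp}. Choose $\delta_0\le1$ with $C\delta_0\log(C/\delta_0)\le c/8$. Since $s\log(Cn/s)$ is increasing for $s\le n$, every other term is at most $\exp(-cn/8)$.
\end{proof}

\begin{lemma}\label{Lem: degrees}
For each fixed integer $q\ge2$, the variable $(q\gamma_q-n)/\sqrt{(q-1)n}$ converges in law to a standard normal variable. For each fixed $b\ge2$, we have $\PP[\cT_b]\to1$.
\end{lemma}
\begin{proof}
The events $\{q\mid d_x\}$ for $x\in V_1$ are independent. By \eqref{Eqn: Fourier}, with $A=\Z/q\Z$ and $w_y=1$, each has probability $1/q+O(n^{-2})$. The Berry--Esseen theorem gives the first claim, with uniform convergence of the distribution functions. In particular $\gamma_b\ge n/(2b)$ with high probability, and $\gamma_q$ lies in any prescribed interval of length $2\log n$ with probability $o(1)$.
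\end{proof}

\begin{thebibliography}{99}

\bibitem{BDK}
A. Bhargava, J. DePascale and J. Koenig.
The rank of the sandpile group of random directed bipartite graphs.
\emph{Ann. Comb.}, 27:979--992, 2023.

\bibitem{FKSW}
J. Fulman, N. Kaplan, D. Singhal and S. O. Warnaar.
Sandpile groups of random bipartite graphs and families of distributions with the same moments.
arXiv:2607.08607, 2026.

\bibitem{Halasz}
G. Hal\'asz.
Estimates for the concentration function of combinatorial number theory and probability.
\emph{Period. Math. Hungar.}, 8:197--211, 1977.

\bibitem{JLY}
J. Jung, J. Lee and M. Yu.
Sharp threshold for universality of cokernels of classical random matrix models over the $p$-adic integers.
arXiv:2603.12879, 2026.

\bibitem{KKS}
J. Kahn, J. Koml\'os and E. Szemer\'edi.
On the probability that a random $\pm1$-matrix is singular.
\emph{J. Amer. Math. Soc.}, 8:223--240, 1995.

\bibitem{Kop17}
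S. Koplewitz.
Sandpile groups and the coeulerian property for random directed graphs.
\emph{Adv. in Appl. Math.}, 90:145--159, 2017.

\bibitem{KopBip}
S. Koplewitz.
Sandpile groups of random bipartite graphs.
arXiv:1705.07519, 2017.

\bibitem{Maples}
K. Maples.
Singularity of random matrices over finite fields.
arXiv:1012.2372, 2010.

\bibitem{NP}
H. H. Nguyen and E. Paquette.
Surjectivity of near-square random matrices.
\emph{Combin. Probab. Comput.}, 29:267--292, 2020.

\bibitem{NW}
H. H. Nguyen and M. M. Wood.
Random integral matrices: universality of surjectivity and the cokernel.
\emph{Invent. Math.}, 228:1--76, 2022.

\bibitem{Odlyzko}
A. M. Odlyzko.
On subspaces spanned by random selections of $\pm1$ vectors.
\emph{J. Combin. Theory Ser. A}, 47:124--133, 1988.

\bibitem{Raj}
I. Rajagopal.
Universality for cokernels of partially random integral matrices.
arXiv:2607.06952, 2026.

\bibitem{Singhal}
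D. Singhal.
Distribution of sandpile groups of random directed bipartite graphs.
arXiv:2606.10214, 2026.

\bibitem{Singhal2}
D. Singhal.
Distribution of sandpile groups of random bipartite graphs.
arXiv:2607.10056, 2026.

\bibitem{TVbook}
T. Tao and V. Vu.
\emph{Additive Combinatorics}.
Cambridge University Press, 2006.

\bibitem{TV}
T. Tao and V. Vu.
On the singularity probability of random Bernoulli matrices.
\emph{J. Amer. Math. Soc.}, 20:603--628, 2007.

\bibitem{Wood17}
M. M. Wood.
The distribution of sandpile groups of random graphs.
\emph{J. Amer. Math. Soc.}, 30:915--958, 2017.

\bibitem{Wood19}
M. M. Wood.
Random integral matrices and the Cohen--Lenstra heuristics.
\emph{Amer. J. Math.}, 141:383--398, 2019.

\end{thebibliography}

\end{document}
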